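\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\polyn}{\cdot n^{\Ocal(1)}}
\newcommand{\unf}{\rightsquigarrow}
\newcommand{\Del}[1]{\textsc{$#1$-Deletion}}
\newcommand{\MDel}[1]{\textsc{$#1$-M-Deletion}}
\newcommand{\TMDel}[1]{\textsc{$#1$-TM-Deletion}}

\title{Hitting minors on bounded treewidth graphs:\\ lower bounds by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a fixed collection of graphs $\F$, the \MDel{\F} problem asks whether a given number of vertex deletions can destroy all minors from $\F$ in a graph. Baste, Sau, and Thilikos~[JCSS, 2020] showed that, under the \ETH, \MDel{\{H\}} has no algorithm running in time $2^{o(\tw\log\tw)}\polyn$ on $n$-vertex graphs of treewidth $\tw$, if $H$ is $P_5$ or a connected graph that is not a minor of the banner. Their proof designs gadgets case by case from the blocks and cut vertices of $H$. We give a short proof in which the gadgets are not built from $H$. We exhibit a sequence of graphs, leading from $K_{2,3}$ to a hypercube, whose last $H$-minor-free term is automatically a correct gadget. The method also gives their lower bounds for collections and for topological minors, with one necessary correction: a star with one subdivided edge can be hit as a topological minor in single-exponential time.

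\medskip
\noindent\textbf{Keywords}: parameterized complexity; treewidth; graph minors; topological minors; covering graphs; Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Fix a finite collection $\F$ of graphs. An instance of \MDel{\F} is a graph $G$ with a budget $\ell$, and a solution is a set $S$ of at most $\ell$ vertices such that no member of $\F$ is a minor of $G\setminus S$. Using topological minors instead gives \TMDel{\F}. We study how the time needed for these problems depends on the treewidth $\tw$ of the $n$-vertex input, assuming the Exponential Time Hypothesis (\ETH)~\cite{IPZ}.

The answer varies with $\F$. Time $2^{\Ocal(\tw)}\polyn$ suffices for \textsc{Vertex Cover} and for \textsc{Feedback Vertex Set}~\cite{CutCount,BCKN}. For \textsc{Vertex Planarization}, Pilipczuk~\cite{Pil} ruled out time $2^{o(\tw\log\tw)}\polyn$, building on Lokshtanov, Marx, and Saurabh~\cite{LMS}. Baste, Sau, and Thilikos~\cite{BST3} extended this bound to \MDel{\{H\}} for every $H$ in the set $\Qcal$ formed by $P_5$ and the connected graphs that are not minors of the \emph{banner}, a $C_4$ with a pendant edge. This is the main theorem of~\cite{BST3}. Its proof has one construction for the set $\Ccal$ of connected graphs having a block with five or more edges. Nine further lemmas then treat the other shapes of $H$, for minors and topological minors.

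\medskip
\noindent\textbf{Our results and techniques}. We give a short proof of this theorem (Theorem~\ref{thm:minor}). On the way we obtain the same bound for all finite non-empty $\F\subseteq\Ccal$ (Theorem~\ref{thm:blocks}), also from~\cite{BST3}.

The reduction uses many copies of a fixed graph $Z$, each cut into four layers. Consistent choices reassemble the layers into disjoint copies of $Z$. If every inconsistent choice produces a graph containing $Z'$, we write $Z\unf Z'$. Thus $Z$ is a correct gadget when $Z$ excludes $H$ and $Z'$ contains $H$. We show that
\[
K_{2,3}\unf\cdots\unf\text{the hypercube of dimension }|V(H)|.
\]
This hypercube contains $H$ as a minor. So if $K_{2,3}$ does not, then some step of the sequence provides a gadget, and we never need to know which one. This replaces the case analysis. It also explains the role of the banner, which is $K_{2,3}$ minus an edge.

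The argument covers every collection of connected graphs none of which is a minor of $K_{2,3}$ (Corollary~\ref{cor:seeds}). Its price is a larger constant, exponential in $|V(H)|$, in the width of the instances. This does not affect the statements, since $H$ is fixed.

For topological minors, the lower bound is stated in~\cite[Theorem~5]{BST3} for all $H\in\Qcal$ except stars. We prove it for all $H\in\Qcal$ except stars and stars with one subdivided edge (Theorem~\ref{thm:tm}). For the latter graphs we give a single-exponential algorithm (Proposition~\ref{prop:broom}), so the additional exception is necessary unless the \ETH{} fails.

\medskip
\noindent\textbf{Results in other articles and discussion}. The layout of our reduction, with one stage per edge and separators indexed by rows and columns, is due to Bonnet, Brettell, Kwon, and Marx~\cite{BBKM}. We use the version of~\cite{BST3}, including its padding by cliques, with a shorter analysis. Generic reductions with exchangeable gadgets also appear in~\cite{BBBK}. Our reassembled graphs are a variant of the covering graphs of Gross and Tucker~\cite{GT}, and selecting a step of a sequence at which a property changes is the familiar hybrid argument. What we add is the relation $\unf$ and the sequence, which remove the need to design gadgets for $H$. A recent preprint of Lee, Sharma, and Wiederrecht~\cite{LSW} gives further lower bounds for hitting minors. We do not use it, and have not compared its constructions with ours in detail.

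Matching algorithms are known. \MDel{\F} is solvable in time $2^{\Ocal(\tw\log\tw)}\polyn$ for every finite $\F$~\cite{BST4}, and \MDel{\{H\}} is solvable in time $2^{\Ocal(\tw)}\polyn$ for every connected $H\notin\Qcal$~\cite{BST2,BCKN}. As in~\cite{BST3}, combining them with Theorems~\ref{thm:single} and~\ref{thm:minor} gives the dichotomy.

\begin{theorem}[Baste, Sau, and Thilikos]
Assume the \ETH, and let $H$ be a connected graph with at least two vertices. The optimal running time for \MDel{\{H\}} is $2^{\Theta(\tw\log\tw)}\polyn$ if $H\in\Qcal$, and $2^{\Theta(\tw)}\polyn$ if $H\notin\Qcal$.
\end{theorem}

\noindent\textbf{Organization of the paper}. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:single} introduces the selection gadget and derives the single-exponential bound. The main theorem is proved in Sections~\ref{sec:general}--\ref{sec:minor}, and Section~\ref{sec:tm} deals with topological minors. Section~\ref{sec:concl} contains closing remarks.

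\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs}. Graphs are finite and simple. Digraphs may have loops and parallel arcs, and their vertices are called \emph{nodes}. We write $[p,q]=\{p,\dots,q\}$. The path $P_r$ and the cycle $C_r$ have $r$ vertices. To \emph{join} two disjoint vertex sets is to add all edges between them. For tree and path decompositions, see~\cite{book}.

\medskip
\noindent\textbf{Graph collections}. Throughout, $\F$ is a \emph{connected collection}, that is, a finite non-empty set of connected graphs with at least two vertices each. We let $h\geq2$ be the least number of vertices of a member of $\F$.

The symbol $\preceq$ denotes either the minor or the topological minor relation, and \Del{\F} is the corresponding problem. Statements that do not name the relation hold for both. A graph $G$ is \emph{$\F$-free} if $H\preceq G$ holds for no $H\in\F$. The class of $\F$-free graphs is closed under $\preceq$ and under disjoint unions. It contains $K_{h-1}$, and it contains no subdivision of $K_h$.

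\section{Single-exponential lower bound for connected collections}\label{sec:single}

A \emph{cell} is the disjoint union of $h^2$ copies of $K_{h-1}$, called its \emph{padding}, and one further graph, possibly empty. A \emph{column} consists of disjoint cells of equal size, every two of which are joined.

\begin{lemma}\label{lem:cells}
Let $G$ contain $p$ disjoint columns, each with $k$ cells of $z$ vertices. If $|S|\leq p(k-1)z$ and $G\setminus S$ is $\F$-free, then $S$ consists of exactly $k-1$ cells from each column, and no two of the remaining cells are joined.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of one column that are not in $S$. Suppose that $|U|\geq z$ and that $U$ meets two cells. Every padding clique of the column forms a $K_h$ with some vertex of $U$ from another cell, so it is not contained in $U$. Hence each cell has at most $z-h^2$ vertices in $U$.

Take a minimal set of cells that together contain at least $h$ vertices of $U$, and let $U'$ be the set of these vertices. Then $|U'|<h+z-h^2$, so $|U\setminus U'|>h^2-h\geq\binom h2$. Since $U'$ is joined to $U\setminus U'$, the graph $G[U]$ contains a subdivision of $K_h$, a contradiction.

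Therefore $|U|\leq z$, with equality only if $U$ is a cell. The budget forces equality in every column and allows no other deletion. Finally, two joined cells contain a $K_h$.
\end{proof}

This already gives~\cite[Theorem~2]{BST3}. Its variant for planar inputs is not needed for the dichotomy, and we do not revisit it.

\begin{theorem}\label{thm:single}
Under the \ETH, there is no connected collection $\F$ for which \Del{\F} has an algorithm running in time $2^{o(\tw)}\polyn$.
\end{theorem}

\begin{proof}
Under the \ETH, $3$-colorability of a graph $G$ cannot be decided in time $2^{o(|V(G)|)}$~\cite{IPZ}. For each vertex of $G$, take a column of three cells, one per color, each consisting only of its $z=h^2(h-1)$ padding vertices. Join the cells of equal color of adjacent vertices, and set the budget to $2z|V(G)|$. By Lemma~\ref{lem:cells}, a solution yields a proper coloring. Conversely, keeping the cells of a proper coloring leaves disjoint copies of $K_{h-1}$. The new graph has $\Ocal(|V(G)|)$ vertices, which also bounds its treewidth.
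\end{proof}

\section{Superexponential lower bounds}

Call a problem \emph{hard} if solving it in time $2^{o(\tw\log\tw)}\polyn$ would refute the \ETH. The \emph{broom} $K^+_{1,s}$ is the star $K_{1,s}$ with one edge subdivided once. We prove three theorems.

\begin{theorem}\label{thm:blocks}
\MDel{\F} and \TMDel{\F} are hard for every finite non-empty $\F\subseteq\Ccal$.
\end{theorem}

\begin{theorem}\label{thm:minor}
\MDel{\{H\}} is hard for every $H\in\Qcal$.
\end{theorem}

\begin{theorem}\label{thm:tm}
\TMDel{\{H\}} is hard for every $H\in\Qcal$ that is neither a star nor a broom.
\end{theorem}

\subsection{The general construction}\label{sec:general}

We start from the same problem as~\cite{BBKM,BST3}. In \textsc{$k\times k$ Permutation Independent Set}, the input is a graph on $[1,k]^2$. The question is whether $\{(f(j),j)\mid j\in[1,k]\}$ is independent for some permutation $f$ of $[1,k]$. The following is stated in~\cite{LMS} for cliques, which is equivalent by complementation.

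\begin{theorem}[Lokshtanov, Marx, and Saurabh~\cite{LMS}]\label{thm:lms}
Under the \ETH, no algorithm solves \textsc{$k\times k$ Permutation Independent Set} in time $2^{o(k\log k)}$.
\end{theorem}

A \emph{layering} of a graph $Z$ is a partition $(R,A,C,B)$ of $V(Z)$ with no edge between $R$ and $C$ and no edge between $A$ and $B$. We identify each layer with the subgraph it induces. To \emph{attach} a copy of one layer to a copy of another is to add between them the edges that these two layers have in $Z$.

Given a layering and a digraph $D$, define the graph $Z\langle D\rangle$ as follows (see Figure~\ref{fig}).
\begin{itemize}
\item For each node $x$, take a copy $R_x$ of $R$.
\item For each arc, say from $x$ to $y$, take a copy of $Z\setminus R$. Attach its layer $A$ to $R_x$ and its layer $B$ to $R_y$.
\end{itemize}
If $D$ is a single node with one loop, then $Z\langle D\rangle=Z$.

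We call $D$ \emph{twisted} if it has as many arcs as nodes and some arc is not a loop. A twisted digraph has two distinct arcs with a common node, as otherwise it would have more nodes than arcs. We say that $Z$ \emph{unfolds to} $Z'$, and write $Z\unf Z'$, if $Z$ has a layering such that
\[
Z'\preceq Z\langle D\rangle\quad\text{for every twisted digraph }D.
\]
This definition does not involve $\F$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\draw (0,0)--(1,1)--(2,0)--(1,0.45)--(0,0)--(1,-0.8)--(2,0);
\foreach \x/\y in {0/0,1/1,2/0,1/0.45,1/-0.8} \fill (\x,\y) circle (2pt);
\node[left] at (0,0) {$r$};
\node[right] at (2,0) {$c$};
\node[above] at (1,1) {$a$};
\node[below] at (1,0.45) {$a'$};
\node[below] at (1,-0.8) {$b$};
\draw (6,0.7)--(7,1.05)--(8,0.7)--(7,0.35)--cycle;
\draw (6,-0.7)--(7,-1.05)--(8,-0.7)--(7,-0.35)--cycle;
\draw (8,0.7)--(8.7,0)--(8,-0.7);
\draw (6,0.7)--(5.3,0)--(6,-0.7);
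\foreach \x/\y in {6/0.7,7/1.05,8/0.7,7/0.35,6/-0.7,7/-1.05,8/-0.7,7/-0.35,8.7/0,5.3/0}
  \fill (\x,\y) circle (2pt);
\node[above left] at (6,0.7) {$r_x$};
\node[below right] at (8,-0.7) {$r_y$};
\end{tikzpicture}
\caption{The graph $Z=K_{2,3}$ with the layering $(\{r\},\{a,a'\},\{c\},\{b\})$, and the graph $Z\langle D\rangle$ for the directed cycle $D$ on two nodes $x,y$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:reduction}
Suppose that $Z_0\unf Z_1\unf\cdots\unf Z_r$, where $Z_0$ is $\F$-free and $Z_r$ is not. Then \Del{\F} is hard.
\end{lemma}

\begin{proof}
The sequence has a step $Z\unf Z'$ in which $Z$ is $\F$-free and $Z'$ is not. Fix a layering $(R,A,C,B)$ of $Z$ for this step. Then $Z\langle D\rangle$ is not $\F$-free for any twisted $D$.

Let $G$ be an instance of \textsc{$k\times k$ Permutation Independent Set}, with $k\geq2$. Make each row $\{i\}\times[1,k]$ a clique. This preserves the answer, and now any function $f$ for which $\{(f(j),j)\mid j\in[1,k]\}$ is independent is a permutation. Let $e_1,\dots,e_m$ be the edges of the resulting graph.

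\smallskip
\emph{Construction.} For $q\in[0,m]$, let $J^q$ be the disjoint union of copies $R^q_1,\dots,R^q_k$ of $R$ and copies $C^q_1,\dots,C^q_k$ of $C$. For $q\in[1,m]$ and $i,j\in[1,k]$, let $X^q_{i,j}$ be the cell that is the disjoint union of its padding, a copy $A^q_{i,j}$ of $A$, and a copy $B^q_{i,j}$ of $B$. Let $z$ be the size of a cell. We obtain $G'$ from all these graphs by doing the following for each $q\in[1,m]$.
\begin{enumerate}
\item For all $i,j$, attach $A^q_{i,j}$ to $R^q_i$ and $C^q_j$, and attach $B^q_{i,j}$ to $R^{q-1}_i$ and $C^{q-1}_j$.
\item For each $j$, join the cells $X^q_{1,j},\dots,X^q_{k,j}$ pairwise. They form the column $(q,j)$.
\item Join $X^q_{i,j}$ and $X^q_{i',j'}$, where $e_q=\{(i,j),(i',j')\}$.
\end{enumerate}
The budget is $\ell=mk(k-1)z$.

The construction takes time polynomial in $k$. For each pair $(q,j)$, form a bag from $J^{q-1}$, $J^q$, the column $(q,j)$, and the two cells of item~3 for $q$. In lexicographic order, these bags are a path decomposition of $G'$. Each has at most $2k|V(Z)|+(k+2)z=\Ocal(k)$ vertices. By Theorem~\ref{thm:lms}, it remains to show that the two instances are equivalent.

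\smallskip
\emph{Equivalence.} Given functions $f_1,\dots,f_m\colon[1,k]\to[1,k]$, delete all cells except the cells $X^q_{f_q(j),j}$. This removes exactly $\ell$ vertices. For $q\in[1,m-1]$, let $D_q$ be the digraph on $[1,k]$ with one arc from $f_q(j)$ to $f_{q+1}(j)$ for each $j$. If no two kept cells are joined, then what remains of $G'$ is the disjoint union of
\begin{itemize}
\item padding cliques;
\item the graphs $Z\langle D_q\rangle$ for $q\in[1,m-1]$, where node $i$ is represented by $R^q_i$, and arc $j$ by $A^q_{f_q(j),j}$, $C^q_j$, and $B^{q+1}_{f_{q+1}(j),j}$;
\item two end pieces, namely $J^0$ and $J^m$ with the kept layers attached to them.
\end{itemize}

If a permutation $f$ solves $G$, take $f_1=\dots=f_m=f$. No two kept cells are joined. Each $D_q$ has one loop at each node, so $Z\langle D_q\rangle$ consists of $k$ disjoint copies of $Z$. The end pieces consist of disjoint copies of $Z\setminus A$ and $Z\setminus B$. Hence the remaining graph is $\F$-free.

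Conversely, by Lemma~\ref{lem:cells}, every solution of $(G',\ell)$ arises from some functions $f_1,\dots,f_m$, with no two kept cells joined. Each $Z\langle D_q\rangle$ is $\F$-free, so $D_q$ is not twisted. As $D_q$ has $k$ nodes and $k$ arcs, all its arcs are loops, that is, $f_q=f_{q+1}$. By item~3, the common function does not select both ends of any edge $e_q$. It therefore solves $G$.
\end{proof}

\subsection{The sequence for $\F\subseteq\Ccal$}

A \emph{petal} at a vertex $v$ is a $4$-cycle made of $v$ and three new vertices. Let $W_{d,t}$ be the hypercube on $\{0,1\}^d$ with $t$ petals added at each of its vertices. In particular, $W_{0,t}$ consists of $t$ four-cycles sharing one vertex.

\begin{lemma}\label{lem:cube}
$W_{d,t}\unf W_{d+1,t-1}$ for all $d\geq0$ and $t\geq1$.
\end{lemma}

\begin{proof}
At each cube vertex $v$ choose one petal $v,a,c,b$, and put $a$ in $A$, $c$ in $C$, and $b$ in $B$. All other vertices form $R$, which induces $W_{d,t-1}$. Consider an arc from $x$ to $y\neq x$. For each cube vertex $v$, it links the copies of $v$ in $R_x$ and $R_y$ by a path of length four. Together with $R_x$ and $R_y$, these paths form a subdivision of $W_{d+1,t-1}$.
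\end{proof}

We thus have, for both relations,
\begin{equation}\label{eq:cube}
W_{0,h}\unf W_{1,h-1}\unf\cdots\unf W_{h,0}.
\end{equation}
The hypercube $W_{h,0}$ is not $\F$-free, because its vectors of weight one and two induce a subdivision of $K_h$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
A $2$-connected minor of a graph is a minor of one of its blocks. Every block of $W_{0,h}$ has four edges, so $W_{0,h}$ has no minor in $\Ccal$. Apply Lemma~\ref{lem:reduction} to~\eqref{eq:cube}.
\end{proof}

\subsection{The sequence for \MDel{\{H\}}}\label{sec:minor}

Contractions allow us to extend~\eqref{eq:cube} to the left.

\begin{lemma}\label{lem:minor}
For the minor relation,
\begin{itemize}
\item[(a)] $K_{2,3}\unf W_{0,2}$, and
\item[(b)] $W_{0,t}\unf W_{0,t+1}$ for all $t\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
In a twisted digraph, fix two distinct arcs with a common node.

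(a) Use the layering of Figure~\ref{fig}. An arc with tail $x$ gives a $4$-cycle through $r_x$ and its own copies of $a,c,a'$. The cycles of our two arcs lie in the same component and share at most one vertex. If they are disjoint, contract a shortest path between them. In either case we obtain $W_{0,2}$.

(b) Use the layering of Lemma~\ref{lem:cube}. Each node gives a vertex with $t-1$ petals. Each arc gives a path of length four between two such vertices, or a further petal if it is a loop. Our two arcs span $p\in\{1,2,3\}$ nodes, and $p-1$ of them form a spanning tree on these nodes. Contract the paths of this tree to a single vertex. That vertex has $t-1$ petals from each node and one from each of the other $3-p$ arcs. The total is $p(t-2)+3\geq t+1$.
\end{proof}

\begin{corollary}\label{cor:seeds}
Let $\F$ be a connected collection. If at least one of $K_{2,3}$ and $W_{0,2}$ has no minor in $\F$, then \MDel{\F} is hard.
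\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:reduction} to the sequence
\[
K_{2,3}\unf W_{0,2}\unf\cdots\unf W_{0,h}\unf W_{1,h-1}\unf\cdots\unf W_{h,0},
\]
starting from its first or its second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By Corollary~\ref{cor:seeds}, we may assume that $H$ is a minor of $K_{2,3}$. Deleting any edge of $K_{2,3}$ gives the banner. Contracting any edge gives the diamond ($K_4$ minus an edge), all of whose proper minors are minors of the banner. Since $H\in\Qcal$, it follows that $H$ is $K_{2,3}$, the diamond, or $P_5$.

The first two graphs belong to $\Ccal$, so Theorem~\ref{thm:blocks} applies. For the third, layer $C_4$ by singletons. Any arc that is not a loop then gives a $P_5$, so $C_4\unf P_5$ and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{The sequences for \TMDel{\{H\}}}\label{sec:tm}

In this subsection, $\preceq$ is the topological minor relation and $\F=\{H\}$.

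\begin{proof}[Proof of Theorem~\ref{thm:tm}]
Suppose first that $H$ has two vertices $u,v$ at distance four. In the spirit of~\cite[Lemma~9]{BST3}, let $Z$ be obtained by identifying them. It has $h-1$ vertices and is thus $\F$-free. Let $A$, $C$, and $B$ be the sets of vertices at distance $1$, $2$, and $3$ from $u$ in $H$, and let $R$ be the rest of $Z$. An arc from $x$ to $y\neq x$ gives a copy of $H$, with $u$ in $R_x$ and all vertices at distance at least four from $u$ in $R_y$. So $Z\unf H$, and Lemma~\ref{lem:reduction} applies. We may therefore assume that $H$ has diameter at most three.

Let $W'_{d,t}$ be the hypercube on $\{0,1\}^d$ with $t$ pendant edges at each vertex and one petal at the new end of each pendant edge. The proof of Lemma~\ref{lem:cube} shows that $W'_{d,t}\unf W'_{d+1,t-1}$: the linking paths now include two pendant edges and have length six. Also $W'_{h,0}=W_{h,0}$. By Lemma~\ref{lem:reduction}, we are done unless both $H\preceq W_{0,h}$ and $H\preceq W'_{0,h}$.

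The first containment implies that $H$ has at most one vertex of degree more than two, and no cycle longer than four. The second implies that every vertex on a cycle of $H$ has degree at most three. If $H$ were a tree, the bound on its diameter would make it a star or a broom. So $H$ is a $C_3$ or a $C_4$ with at most one pendant path. As $H$ has diameter at most three and is not a minor of the banner, it is a triangle with a pendant path of length two.

This graph has five vertices and a triangle, so it is not a topological minor of $K_{2,3}$. With the layering of Figure~\ref{fig}, an arc from $x$ to $y\neq x$ gives the cycle $r_x,a,c,a'$ with the pendant path $c,b,r_y$. Hence $K_{2,3}\unf H$, and Lemma~\ref{lem:reduction} applies once more.
\end{proof}

Brooms are not excluded in~\cite[Theorem~5]{BST3}. For $H=K^+_{1,s}$, the construction of~\cite[Lemmas~10 and~11]{BST3} leaves components that are $4$-cycles with $s-2$ leaves at one vertex, and these do contain $H$. For minors, the proof of Theorem~\ref{thm:minor} above closes this gap. For topological minors, the statement itself has to change.

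\begin{proposition}\label{prop:broom}
For every fixed $s\geq4$, \TMDel{\{K^+_{1,s}\}} can be solved in time $2^{\Ocal(\tw)}\polyn$.
\end{proposition}

\begin{proof}
Every subdivision of $K^+_{1,s}$ has $K^+_{1,s}$ as a subgraph. So a graph contains this broom as a topological minor exactly when it has a path $v,u,w$ with $|N(v)\setminus\{w\}|\geq s$. Put $\lambda(v)=\min\{\deg(v),s+1\}$. It follows that a graph excludes the broom if and only if, for all adjacent $v$ and $u$,
\begin{itemize}
\item[(i)] if $\lambda(v)=s+1$, then $\lambda(u)=1$, and
\item[(ii)] if $\lambda(v)=s$, then the edge $\{u,v\}$ lies in exactly $\lambda(u)-1$ triangles.
\end{itemize}
As in the algorithm for $C_4$ in~\cite{BST2}, we use the fact that every triangle lies in a bag.

Compute a nice tree decomposition of width $\Ocal(\tw)$ with an empty root bag, in time $2^{\Ocal(\tw)}\polyn$~\cite{approx,book}. A state for a bag specifies which of its vertices are kept, and guesses the final value of $\lambda$ for each kept vertex. It also has the following counters, all capped at $s+1$.
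\begin{itemize}
\item For each kept vertex of the bag: the number of its kept neighbors already forgotten.
\item For each edge between kept vertices of the bag that has an end with guess $s$: the number of kept common neighbors of its ends already forgotten.
\end{itemize}
We discard states in which a vertex with guess $s$ has more than $s$ kept neighbors in the bag. Thus a state has $\Ocal(\tw)$ counters, and there are $2^{\Ocal(\tw)}$ states. For each state we store the least number of deleted vertices among the forgotten ones.

When a vertex is introduced, we try all choices for it and set the new counters to zero. At a join node, we combine pairs of states with the same choices and add their counters. When a kept vertex $x$ is forgotten, each of its neighbors is in the bag or already forgotten. The state therefore determines the true value of $\lambda(x)$ and the capped number of triangles on each edge at $x$ that has a counter. We check the guess for $x$, and check (i) and (ii), in both directions, on the edges from $x$ to kept vertices of the bag. Then we add the contribution of $x$ to the other counters.

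Every guess is eventually verified, and every kept edge is checked when its first end is forgotten. Hence the value at the root is the size of a smallest solution.
\end{proof}

\section{Conclusions and further research}\label{sec:concl}

All the superexponential bounds above come from Lemma~\ref{lem:reduction}. Its proof constructs a path decomposition, so they hold for pathwidth as well.

The lemma can be read as a closure property. Under the \ETH, if \Del{\F} has a single-exponential algorithm, then the class of $\F$-free graphs is closed under $\unf$. For a single connected forbidden minor the converse also holds, by the proof of Theorem~\ref{thm:minor} and the algorithms of~\cite{BST2,BCKN}. We do not know whether it holds for every connected collection.

\end{document}
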